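\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\title[Miyaoka's inequality in Fujiki's class]{A short proof of Miyaoka's inequality \\ in Fujiki's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iwai, Jinnouchi and Zhang on Miyaoka's inequality for singular varieties in Fujiki's class with nef canonical divisor. All Chern class computations are made with vector bundles on K\"ahler orbifolds, and they reduce to one estimate that is additive in exact sequences. The proof needs neither the orbifold Grothendieck--Riemann--Roch formula nor the openness of stability. It also shows that the hypothesis of rational singularities can be dropped.
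\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chern numbers of a smooth surface of general type satisfy $3c_2\ge c_1^2$ by \cite{Miy77}. Miyaoka later found a counterpart in dimension $n$ \cite{Miy87}. It reads
\[
\big(3c_2(X)-c_1(X)^2\big)\cdot H_1\cdots H_{n-2}\ge 0,
\]
where the $H_i$ are ample and $X$ is a non-uniruled normal projective variety, smooth in codimension two, with $K_X$ nef. Projective klt varieties were treated in \cite{IMM24}.

Recently, Iwai, Jinnouchi and Zhang \cite{IJZ26} proved the inequality for the orbifold Chern classes of varieties that need not be projective, or even K\"ahler. The purpose of this paper is to give a simpler proof of their main theorem, in the following form.

\begin{thm}[{cf.~\cite[Theorem 1.1]{IJZ26}}]
\label{thm-main}
Let $X$ be a compact normal analytic variety of dimension $n\ge2$ that carries a nef and big class, and whose canonical divisor is $\Q$-Cartier and nef. Suppose that either
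\begin{enumerate}[label=$(\arabic*)$]
\item the singularities of $X$ are canonical, or
\item $X$ is not uniruled and has quotient singularities in codimension $2$.
\end{enumerate}
Then all nef classes $\alpha_1,\dots,\alpha_{n-2}\in H^{1,1}_{BC}(X)$ satisfy
\[
\big(3\widehat c_2(X)-\widehat c_1(X)^2\big)\cdot\alpha_1\cdots\alpha_{n-2}\ge0 .
\]
\end{thm}

In \cite{IJZ26} the classes $\alpha_i$ are also big, and in case (2) the singularities are also rational. We obtain Theorem~\ref{thm-main} by letting $\beta$ tend to $c_1(K_X)$ in the next inequality, which assumes nothing about $K_X$.

\begin{thm}
\label{thm-general}
Let $X$ be a non-uniruled compact normal analytic variety of dimension $n\ge 2$ in Fujiki's class, with quotient singularities in codimension $2$. Let $\beta,\alpha_1,\dots,\alpha_{n-2}\in H^{1,1}_{BC}(X)$ be nef, and put $\Theta:=\alpha_1\cdots\alpha_{n-2}$. Then
\[
(\beta^2\cdot\Theta)\,\Big(\big(\widehat c_1(X)^2-2\widehat c_2(X)\big)\cdot\Theta\Big)\le\frac13\,(K_X\cdot\beta\cdot\Theta)^2 .
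\]
\end{thm}

Let us describe the proof and compare it with that of \cite{IJZ26}. Both rest on three external results: orbifold modifications \cite{KO25}, Hermite--Einstein metrics on stable Higgs bundles \cite{ZZZ25}, and the theorem on positive foliations of \cite{Ou25a,CP25}. We deduce generic nefness from the last one in the usual way, and we claim no novelty there. The simplification lies in the passage from generic nefness to Chern classes, which takes up most of the proof in \cite{IJZ26}. It comes from three observations.

\begin{enumerate}[label=$(\roman*)$]
\item The cotangent bundle of an orbifold modification already computes $\widehat c_2(X)$, and it maps to the cotangent bundle of every higher model. So no Higgs sheaf has to be pulled back from $X$. This is why rational singularities are not needed.

\item Normalize $\beta^2\cdot\Theta=1$. A Higgs bundle $V$ with all slopes in $[a,b]$ satisfies
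\[
\big(c_1(V)^2-2c_2(V)\big)\cdot\Theta\le(a+b)\deg V-ab\rk V
\]
(Proposition~\ref{prop-additive}). Both sides are additive in $V$ and unchanged by blowing up, and a small change of polarization enlarges $[a,b]$ only slightly. We can therefore argue by induction on the rank, blowing up at each step so that only vector bundles occur. This replaces the Chern classes of coherent orbi-sheaves and their Riemann--Roch formula \cite{MTTW25}, the openness of stability \cite{Tom21}, the Harder--Narasimhan and Jordan--H\"older filtrations for nef classes, and the Hodge index theorems of \cite[Subsection 3.3]{IJZ26}.

\item Let $E$ be a generically nef bundle of degree $d$ contained in the cotangent bundle. Then the Higgs bundle $E\oplus\cO$ has slopes in $[0,d/3]$, and $(ii)$ gives the theorem at once. The only exception occurs when a rank one subsheaf has degree above $2d/3$, and then $(ii)$ gives a better bound.
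\end{enumerate}

\begin{rem}
The estimate in $(ii)$ is an additive variant of Langer's inequality \cite[Theorem 5.1]{Lan04}; see \cite[Proposition 4.12]{IJZ26} and \cite[Section 5]{Lan26} for related estimates on singular varieties. For K\"ahler classes, a closely related inequality for Higgs orbi-bundles is proved in \cite[Corollary 3.6]{ZZZ25} by means of approximate critical metrics. We use none of these statements. Our computation in the stable case is that of \cite{Sim88,CW24}. Turning a destabilizing subsheaf into a subbundle by blowing up is a known device, used for instance in \cite{Jac14}. The Higgs bundle $\Omega^1\oplus\cO$ is due to Simpson \cite{Sim88}, and its analogues for subsheaves of $\Omega^1$ are used in \cite{Lan15,IMM24,IJZ26}.
\end{rem}

\section{Preliminary results}

\subsection{Notation and conventions}

Varieties and orbifolds are compact, connected and of dimension $n\ge2$. Orbifolds are effective, but may have isotropy in codimension one. Sheaves are coherent. On an orbifold $Z$, sheaves, vector bundles, forms and Chern classes are taken in the orbifold sense, that is, equivariantly in the charts. In particular $\Omega^1_Z$ is a vector bundle. For a sheaf $S$ on $Z$ we set $c_1(S):=c_1(\det S)$. A subsheaf is \emph{saturated} if the quotient is torsion-free.

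A class in $H^{1,1}_{BC}(X)$ is \emph{nef} if for each $\varepsilon>0$ it has a smooth representative bounded below by $-\varepsilon\omega_X$, where $\omega_X$ is a fixed Hermitian form. It is \emph{big} if it contains a K\"ahler current. On a K\"ahler orbifold, the nef classes are the limits of K\"ahler classes. Nefness is preserved by pull-back. A variety is in \emph{Fujiki's class} if it has a K\"ahler manifold as a bimeromorphic model.

\subsection{Modifications}

A \emph{modification} is a holomorphic map that is proper and bimeromorphic on the underlying spaces. We need two standard facts.

\begin{lem}[{\cite[Lemma 2.2]{Ou25b}}]
\label{lem-excision}
Let $q\colon X'\to X$ be a modification, and let $B\subset X$ be an analytic subset of codimension greater than $k$. If $\xi_1,\xi_2\in H^{2k}(X',\R)$ agree on $X'\setminus q^{-1}(B)$, then $\xi_1\cdot q^*\tau=\xi_2\cdot q^*\tau$ for all $\tau\in H^{2n-2k}(X,\R)$.
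\end{lem}

\begin{thm}[{\cite[Theorem 3.10]{DO23}}]
\label{thm-resolution}
Let $G$ be a torsion-free sheaf on an orbifold $Y$. There is a projective modification of orbifolds $p\colon Y'\to Y$ such that $p^*G/\Tor$ is locally free. It is given in the charts by equivariant blow-ups, and it is an isomorphism over the locus where $G$ is locally free.
\end{thm}

The complement of that locus has codimension at least $2$. As for manifolds, $Y'$ is K\"ahler if $Y$ is.

\begin{lem}
\label{lem-subsheaf}
Let $V$ be a vector bundle on a K\"ahler orbifold $(Z,\omega)$.
\begin{enumerate}[label=$(\arabic*)$]
\item Let $S\subset V$ be saturated. There is a modification of K\"ahler orbifolds $p\colon Z'\to Z$ with the following properties. Generic agreement defines a bijection $T\mapsto T'$ between the saturated subsheaves of $V$ and those of $p^*V$; we have $c_1(T')\cdot p^*\gamma=c_1(T)\cdot\gamma$ for all $\gamma\in H^{2n-2}(Z,\R)$; and $S'$ is a subbundle.
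\item There is a constant $C$ such that $c_1(S)\cdot\gamma\le C\{\omega\}\cdot\gamma$ for all saturated $S\subset V$ and all products $\gamma$ of $n-1$ nef classes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Theorem~\ref{thm-resolution} to $V/S$. The bijection is given by
\[
T':=\ker\big(p^*V\to p^*(V/T)/\Tor\big),\qquad T=p_*T',
\]
and $S'$ is a subbundle by the choice of $p$. The line bundles $\det T'$ and $p^*\det T$ are isomorphic wherever $p$ is an isomorphism, so Lemma~\ref{lem-excision} gives the equality of degrees.

(2) Fix a Hermitian metric $h$ on $V$, and choose $C>0$ so that its normalized curvature is at most $(C/\rk V)\,\omega\otimes\Id$ in the sense of Griffiths. Given $S$, take $p$ as in (1). Curvature decreases in subbundles, so $c_1(S',p^*h)\le Cp^*\omega$ as forms. Wedging with the pull-backs of $n-1$ K\"ahler forms and integrating proves the claim for K\"ahler classes. The nef case follows by continuity.
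\end{proof}

\subsection{Higgs bundles}

A \emph{Higgs bundle} on an orbifold $Z$ is a vector bundle $V$ with a holomorphic map $\theta\colon V\to V\otimes\Omega^1_Z$ such that $\theta\wedge\theta=0$. By a \emph{Higgs subsheaf} we always mean a saturated subsheaf $T$ with $\theta(T)\subset T\otimes\Omega_Z^1$, allowing $T=0$ and $T=V$. This condition can be checked on a dense open set, so it is preserved by the bijection in Lemma~\ref{lem-subsheaf}.

Let $g$ be a Hermitian form with $\partial\bar\partial g^{n-1}=0$. The slope of $T\ne0$ is $\mu(T):=c_1(T)\cdot\{g^{n-1}\}/\rk T$, and $(V,\theta)$ is \emph{stable} if $\mu(T)<\mu(V)$ for all Higgs subsheaves $T\neq0,V$. For a Hermitian metric $h$ on $V$ with Chern connection $D_h$, the normalized curvature of the connection $D_h+\theta+\theta^*$ is
\begin{equation}
\label{eq-curvature}
R_h=\frac{\sqrt{-1}}{2\pi}\big(F_h+[\theta,\theta^*]+\partial_h\theta+\bar\partial\theta^*\big).
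\end{equation}
We use the Donaldson--Uhlenbeck--Yau--Simpson theorem in the following form.

\begin{thm}[{\cite[Theorem 3.3]{ZZZ25}}]
\label{thm-HE}
If $(V,\theta)$ is stable with respect to $g$, then there are a Hermitian metric $h$ on $V$ and $\lambda\in\R$ with $R_h\wedge g^{n-1}=\lambda\, g^n\Id$.
\end{thm}

We also use the following linear algebra, whose first part is Alexandrov's inequality for mixed discriminants.

\begin{lem}[{\cite{Tim98}}]
\label{lem-HR}
Let $\chi,\omega_1,\dots,\omega_{n-2}$ be positive definite $(1,1)$-forms on $\C^n$, and put $\Psi:=\omega_1\wedge\dots\wedge\omega_{n-2}$. A $(1,1)$-form $\xi$ with $\xi\wedge\chi\wedge\Psi=0$ satisfies $\xi\wedge\bar\xi\wedge\Psi\le0$. Every $(2,0)$-form $\eta$ satisfies $\eta\wedge\bar\eta\wedge\Psi\ge0$.
\end{lem}

\section{Orbifold Chern classes}

\subsection{Computation on an orbifold modification}

Let $X$ be a normal variety with quotient singularities in codimension $2$. By \cite[Theorem 1]{KO25}, there is a modification $f\colon Y\to X$ such that $Y$ has quotient singularities and $f$ is an isomorphism outside a subset of codimension at least $3$ in $X$. We give $Y$ its standard orbifold structure, the one without isotropy in codimension one.

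The orbifold Chern numbers of a reflexive sheaf on $X$ may be computed with any vector bundle, on any such model, that agrees with the sheaf in codimension $2$. This is a consequence of Lemma~\ref{lem-excision}; see \cite[Definition 2.1 and the proof of Proposition 2.3]{Ou25b}. For $\Omega_X^{[1]}$ we choose the bundle $\Omega^1_Y$. Thus, for $\tau\in H^{2n-4}(X,\R)$ and $\gamma\in H^{2n-2}(X,\R)$,
\begin{equation}
\label{eq-chern}
\begin{gathered}
\widehat c_2(X)\cdot\tau=c_2(\Omega^1_Y)\cdot f^*\tau,\qquad
\widehat c_1(X)^2\cdot\tau=c_1(\Omega^1_Y)^2\cdot f^*\tau,\\
K_X\cdot\gamma=c_1(\Omega_Y^1)\cdot f^*\gamma .
\end{gathered}
\end{equation}
If $K_X$ is $\Q$-Cartier, then by Lemma~\ref{lem-excision} the last two numbers equal $c_1(K_X)^2\cdot\tau$ and $c_1(K_X)\cdot\gamma$.

\subsection{A K\"ahler model}

The orbifold $Y$ need not be K\"ahler, so we blow it up once more.

\begin{prop}
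\label{prop-model}
Suppose in addition that $X$ is in Fujiki's class. Then there are a K\"ahler orbifold $Z$, a K\"ahler manifold $W$, modifications $q\colon Z\to X$ and $\pi\colon W\to X$, and a locally free subsheaf $E\subset\Omega^1_Z$ of rank $n$ such that:
\begin{enumerate}[label=$(\arabic*)$]
\item The formulas \eqref{eq-chern} hold with $(E,q)$ in place of $(\Omega^1_Y,f)$.
\item For each saturated $F\subset E$, there is a quotient sheaf $Q$ of $\Omega^1_W$ with $c_1(E/F)\cdot q^*\gamma=c_1(Q)\cdot\pi^*\gamma$ for all $\gamma\in H^{2n-2}(X,\R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $Y$ is in Fujiki's class, there is a modification $W\to Y$ of the underlying variety with $W$ a K\"ahler manifold. By Hironaka's Chow lemma \cite{Hir75}, the blow-up of some ideal on this variety dominates $W$. Apply Theorem~\ref{thm-resolution} to the ideal that it generates in the orbifold charts. We get a projective modification of orbifolds $p\colon Z\to Y$ whose underlying map factors through a modification $u\colon Z\to W$. As $p$ is projective, so is $u$. Hence the underlying space of $Z$ is K\"ahler, and $Z$ is a K\"ahler orbifold by \cite[Lemma 1]{Wu23}.

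Let $q$ and $\pi$ be the induced maps to $X$. Put $E:=p^*\Omega^1_Y$, which is a subsheaf of $\Omega^1_Z$ by pull-back of forms. Then (1) is clear. For (2), let $Q$ be the image of the natural map $\Omega^1_W\to u_*(\Omega^1_Z/F)$. Outside a subset of codimension at least $2$ in $X$, all of $X,Y,W,Z$ are the same manifold, and there $Q=E/F$. So Lemma~\ref{lem-excision} applies to $c_1(E/F)$ and $u^*c_1(Q)$.
\end{proof}

\section{Miyaoka's inequality and proofs of the theorems}

\subsection{Generic nefness}

We need generic nefness only on manifolds. It follows by Miyaoka's argument from the theorem of Ou and Cao--P\u{a}un.

\begin{thm}[{\cite[Theorem 1.4]{Ou25a}, \cite[Corollary 1.5]{CP25}}]
\label{thm-foliation}
Let $W$ be a K\"ahler manifold and $\gamma$ a movable class, for example a product of $n-1$ K\"ahler classes. A foliation $\mathcal F\subset T_W$ with $\mu_\gamma^{\min}(\mathcal F)>0$ is algebraic, and its leaves are rationally connected.
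\end{thm}

\begin{prop}[{cf.~\cite{Miy87}, \cite[Theorem 1.4]{CP25}, \cite[Proposition 4.4]{IJZ26}}]
\label{prop-generic}
Let $W$ be a non-uniruled K\"ahler manifold and $\gamma$ a product of $n-1$ nef classes. Every quotient sheaf $Q$ of $\Omega^1_W$ satisfies $c_1(Q)\cdot\gamma\ge0$.
\end{prop}

\begin{proof}
By continuity we may assume that the classes are K\"ahler. Then $\gamma=\{g^{n-1}\}$ for a Hermitian form $g$ with $dg^{n-1}=0$ \cite{Mic82}, so the usual theory of slopes is available \cite{Bru01,LY87}.

Suppose that $c_1(Q)\cdot\gamma<0$. Torsion sheaves have non-negative degree, so $Q^\vee\subset T_W$ has positive degree. The maximal destabilizing subsheaf $\mathcal F\subset T_W$ is then semistable of some slope $\mu>0$. The sheaf $\bigwedge^2\mathcal F/\Tor$ is zero or semistable of slope $2\mu$, while the subsheaves of $T_W/\mathcal F$ have slope at most $\mu$. Hence the map $\bigwedge^2\mathcal F\to T_W/\mathcal F$ given by the Lie bracket vanishes, and $\mathcal F$ is a foliation. By Theorem~\ref{thm-foliation}, $W$ is uniruled, a contradiction.
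\end{proof}

\subsection{An additive form of Langer's inequality}

In this subsection and the next we use the following notation.

\begin{setup}
\label{setup}
Let $Z$ be a K\"ahler orbifold with nef classes $\beta,\alpha_1,\dots,\alpha_{n-2}$, and put $\Theta:=\alpha_1\cdots\alpha_{n-2}$. For a sheaf $T$ and a vector bundle $V$, set
\[
\deg T:=c_1(T)\cdot\beta\cdot\Theta,\qquad
\Phi(V):=(\beta^2\cdot\Theta)\,\Big(\big(c_1(V)^2-2c_2(V)\big)\cdot\Theta\Big).
\]
Since $c_1^2-2c_2=2\operatorname{ch}_2$, the number $\Phi$ is additive in exact sequences of vector bundles. It does not change when the bundle and the classes are pulled back by a modification.
\end{setup}

\begin{defn}
A Higgs bundle $(V,\theta)$ \emph{has slopes in $[a,b]$} if every Higgs subsheaf $T$ satisfies
\[
\deg T\le b\rk T\qquad\text{and}\qquad\deg(V/T)\ge a\rk(V/T).
\]
\end{defn}

\begin{prop}[{cf.~\cite[Theorem 5.1]{Lan04}, \cite[Corollary 3.6]{ZZZ25}}]
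\label{prop-additive}
In Setup~\ref{setup}, a Higgs bundle $(V,\theta)$ of rank $r$ with slopes in $[a,b]$ satisfies
\[
\Phi(V)\le(a+b)\deg V-rab .
\]
\end{prop}

\begin{proof}
We argue by induction on $r$, for all orbifolds, nef classes and intervals at once.

\smallskip
\emph{Step 1: reduction to K\"ahler classes.}
Fix a K\"ahler form $\omega$, add $\varepsilon\{\omega\}$ to $\beta$ and to each $\alpha_i$, and write $\deg_\varepsilon$ for the new degree, where $0<\varepsilon\le1$. Expanding the product and using Lemma~\ref{lem-subsheaf}~(2), we get $\deg_\varepsilon T\le\deg T+C\varepsilon$ for all saturated $T\subset V$, with $C$ independent of $T$ and $\varepsilon$. Moreover $\deg_\varepsilon V=\deg V+O(\varepsilon)$. After enlarging $C$, the slopes of $V$ for $\deg_\varepsilon$ therefore lie in $[a-C\varepsilon,b+C\varepsilon]$. The inequality for these data gives the required one as $\varepsilon\to0$.

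So we may assume that $\beta$ and the $\alpha_i$ contain K\"ahler forms $\chi$ and $\omega_i$. Put
\[
\Psi:=\omega_1\wedge\dots\wedge\omega_{n-2},\qquad v:=\beta^2\cdot\Theta>0,\qquad\mu:=\frac{\deg V}{r}\in[a,b].
\]

\smallskip
\emph{Step 2: the stable case, which includes $r=1$.}
The form $\chi\wedge\Psi$ is closed and positive definite, so it equals $g^{n-1}$ for a Hermitian form $g$ \cite{Mic82}. Take $h$ and $\lambda$ as in Theorem~\ref{thm-HE}. Taking the trace gives $\lambda\int_Z g^n=\mu$. The equation
\[
\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi\wedge\chi\wedge\Psi=\frac{\mu}{v}\,\chi^2\wedge\Psi-\lambda g^n
\]
has a smooth solution $\varphi$. Indeed, the operator on the left is elliptic and self-adjoint, its kernel consists of the constants, and the right side has integral zero. Replace $h$ by $e^{-\varphi}h$. Then
\[
P:=R_h-\frac\mu v\,\chi\Id\qquad\text{satisfies}\qquad P\wedge\chi\wedge\Psi=0 .
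\]
By \eqref{eq-curvature}, in a unitary frame we have $P^{1,1}_{kj}=\overline{P^{1,1}_{jk}}$ and $P^{0,2}_{kj}=-\overline{P^{2,0}_{jk}}$. Lemma~\ref{lem-HR} gives
\[
\tr(P\wedge P)\wedge\Psi=\sum_{j,k}\Big(P^{1,1}_{jk}\wedge\overline{P^{1,1}_{jk}}-2\,P^{2,0}_{jk}\wedge\overline{P^{2,0}_{jk}}\Big)\wedge\Psi\le0 .
\]
By Chern--Weil theory, the integral of the left side is
\[
\big(c_1(V)^2-2c_2(V)\big)\cdot\Theta-\frac{2\mu}{v}\deg V+\frac{r\mu^2}{v}=\frac{\Phi(V)-r\mu^2}{v}.
\]
Hence $\Phi(V)\le r\mu^2$. This suffices, because $(\mu-a)(\mu-b)\le0$.

\smallskip
\emph{Step 3: the non-stable case.}
Let $m$ be the supremum of the slopes of the Higgs subsheaves other than $0$ and $V$. Since $V$ is not stable, $a\le\mu\le m\le b$. In particular $\deg T\le m\rk T$ for every Higgs subsheaf $T$, including $V$. Given $\varepsilon>0$, choose a Higgs subsheaf $S\neq0,V$ with
\[
\deg S\ge m\rk S-\varepsilon .
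\]
After the modification in Lemma~\ref{lem-subsheaf}~(1), we may assume that $S$ is a subbundle. All the numerical conditions are preserved. The classes are now only nef, which the induction hypothesis allows.

The Higgs subsheaves of $S$ are the Higgs subsheaves $T$ of $V$ with $T\subset S$. They satisfy
\[
\deg T\le b\rk T,\qquad\deg(S/T)\ge m\rk(S/T)-\varepsilon .
\]
Those of $V/S$ are the sheaves $T/S$ for Higgs subsheaves $T\supset S$. They satisfy
\[
\deg(T/S)\le m\rk(T/S)+\varepsilon,\qquad\deg(V/T)\ge a\rk(V/T).
\]
Thus both $S$ and $V/S$ have slopes in $[a-\varepsilon,b+\varepsilon]$. By induction,
\[
\Phi(V)=\Phi(S)+\Phi(V/S)\le(a+b)\deg V-r(a-\varepsilon)(b+\varepsilon).
\]
The numbers $\Phi(V)$ and $\deg V$ do not depend on the modification, so we can let $\varepsilon\to0$.
\end{proof}

\subsection{Subsheaves of the cotangent bundle}

\begin{prop}
\label{prop-cotangent}
In Setup~\ref{setup}, let $E\subset\Omega^1_Z$ be a locally free subsheaf of rank at least $2$. Suppose that $\deg(E/F)\ge0$ for every saturated $F\subset E$. Then
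\[
\Phi(E)\le\frac13(\deg E)^2 .
\]
\end{prop}

\begin{proof}
Put $d:=\deg E$. The hypothesis says that $\deg F\le d$ for all saturated $F\subset E$. In particular $d\ge0$.

\smallskip
\emph{Case 1: every saturated subsheaf of rank one has degree at most $2d/3$.}
Give $V:=E\oplus\cO_Z$ the Higgs field $\theta(e,t):=(0,1)\otimes e$. A non-zero Higgs subsheaf contains $\cO_Z$ generically, hence everywhere because it is saturated. So it has the form $F\oplus\cO_Z$ with $F\subset E$ saturated. We have
\[
\frac{\deg F}{\rk F+1}\le\frac d3 .
\]
This is trivial for $F=0$, it is the assumption for $\rk F=1$, and it follows from $\deg F\le d$ for $\rk F\ge2$. The quotients $V$ and $E/F$ have non-negative degree. Hence $V$ has slopes in $[0,d/3]$, and Proposition~\ref{prop-additive} gives $\Phi(E)=\Phi(V)\le d^2/3$.

\smallskip
\emph{Case 2: some saturated $L\subset E$ of rank one has degree $\ell>2d/3$.}
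By Lemma~\ref{lem-subsheaf}~(1) we may assume that $L$ is a subbundle of $E$. Note that the pull-back of $E$ is still a subsheaf of the cotangent bundle.

Every saturated subsheaf $F/L\subset E/L$ has degree at most $d-\ell<d/3$, and its quotient $E/F$ has non-negative degree. So $E/L$, with the zero Higgs field, has slopes in $[0,d/3]$. Proposition~\ref{prop-additive} gives
\[
\Phi(E/L)\le\frac d3\,(d-\ell)\le\frac{d^2}9 .
\]

It remains to show that $\Phi(L)\le0$, which is a version of Bogomolov's lemma \cite{Bog78}. The inclusion $L\subset\Omega_Z^1$ is a non-zero section $s$ of $L^{-1}\otimes\Omega^1_Z$. Consider
\[
U:=L\oplus\cO_Z\oplus L^{-1},\qquad\theta(x,y,z):=(0,xs,ys).
\]
Locally $\theta$ is a nilpotent Jordan block times a non-zero $1$-form. Hence $\theta\wedge\theta=0$, and the only Higgs subsheaves other than $0$ and $U$ are $L^{-1}$ and $\cO_Z\oplus L^{-1}$. Both have degree $-\ell<0$, while $\deg U=0$. So $U$ has slopes in $[0,0]$, and Proposition~\ref{prop-additive} gives $2\Phi(L)=\Phi(U)\le0$. Therefore $\Phi(E)=\Phi(L)+\Phi(E/L)\le d^2/9$.
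\end{proof}

\subsection{Proofs of Theorems~\ref{thm-main} and \ref{thm-general}}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Take $Z$, $W$ and $E$ as in Proposition~\ref{prop-model}, and polarize $Z$ by the nef classes $q^*\beta$ and $q^*\alpha_i$. The manifold $W$ is not uniruled, because $X$ is not. By Proposition~\ref{prop-model}~(2) and Proposition~\ref{prop-generic}, the bundle $E$ satisfies the hypothesis of Proposition~\ref{prop-cotangent}. By Proposition~\ref{prop-model}~(1), the conclusion of that proposition is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\alpha$ be a nef and big class on $X$. Its existence implies that $X$ is in Fujiki's class \cite{DP04}, so there is a resolution $\pi\colon W\to X$ with $W$ K\"ahler.

Case (1) is contained in case (2). Indeed, canonical singularities are quotient singularities in codimension $2$ \cite[Lemma 5.8]{GK20}. Moreover, $K_W$ is then the sum of $\pi^*K_X$ and an effective $\Q$-divisor. So it is pseudo-effective, and $W$ is not uniruled. Thus Theorem~\ref{thm-general} applies in both cases.

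Replacing $\alpha_i$ by $\alpha_i+\delta\alpha$ and letting $\delta\to0$, we may assume that each $\alpha_i$ is big. Put $\Theta:=\alpha_1\cdots\alpha_{n-2}$. The pull-backs of $\alpha$ and the $\alpha_i$ to $W$ are nef, and each is the sum of a K\"ahler class and a pseudo-effective class. Hence $\alpha^2\cdot\Theta>0$. For $\varepsilon>0$, set
\[
\beta:=c_1(K_X)+\varepsilon\alpha,\qquad v:=\beta^2\cdot\Theta,\qquad d:=K_X\cdot\beta\cdot\Theta .
\]
All these classes are nef, so $v\ge\varepsilon^2\alpha^2\cdot\Theta>0$ and $0\le d\le v$. Theorem~\ref{thm-general} gives
\[
\big(\widehat c_1(X)^2-2\widehat c_2(X)\big)\cdot\Theta\le\frac{d^2}{3v}\le\frac d3 .
\]
As $\varepsilon\to0$, the number $d$ tends to $\widehat c_1(X)^2\cdot\Theta$. We conclude that $\widehat c_1(X)^2\cdot\Theta\le3\,\widehat c_2(X)\cdot\Theta$.
\end{proof}

\section{Further remarks}

\subsection{The case where the canonical divisor is not nef}

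In the situation of Theorem~\ref{thm-general}, suppose that $K_X$ is $\Q$-Cartier and that $c_1(K_X)=P+N$, where $P$ is nef, $P^2\cdot\Theta>0$ and $P\cdot N\cdot\Theta=0$. The choice $\beta=P$ gives
\[
\big(3\widehat c_2(X)-\widehat c_1(X)^2\big)\cdot\Theta\ge\frac12\,N^2\cdot\Theta .
\]
Inequalities of this type appear in \cite{RT23} and \cite[Subsection 5.1]{IJZ26}.

\subsection{On the uniruled case}

Non-uniruledness was used only in Proposition~\ref{prop-generic}, but it cannot be omitted from Theorem~\ref{thm-main}~(2). Let $S$ be a smooth compact quotient of the ball in $\C^2$, and let $X$ be the normal projective cone over $(S,K_S)$. The complement of the vertex is the total space of $K_S$. So $X$ is smooth in codimension two and $K_X$ is trivial. The section at infinity $D\cong S$ is ample, with normal bundle $K_S$, and
\[
c_2(X)\cdot D=c_2(S)-K_S^2<0 .
\]

The paper \cite{IJZ26} also contains two results on klt varieties that may be uniruled \cite[Theorems 1.2 and 1.3]{IJZ26}. They depend on other generic nefness theorems, which we do not reprove here.

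\end{document}
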